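\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\wcop}{\mathsf{wCop}}

\title{Short detours and the weak cop number of one-ended graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche proved that a connected, locally finite, vertex transitive graph has infinite weak cop number if it is one-ended and non-amenable. We give a short, self-contained proof. The speed of the robber comes from an observation valid in every graph: deleting a bounded number of vertices either separates two given vertices or leaves them at bounded distance. Transitivity is needed only to bound the degrees. For vertex transitive graphs, the same observation also removes the non-amenability hypothesis.
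\end{abstract}

\maketitle

\section{Introduction}

In the cops and robber game of Quilliot~\cite{Qui78} and of Nowakowski and Winkler~\cite{NW83}, pursuers and an evader take turns moving along the edges of a graph. Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche~\cite{LMR23} adapted the game to infinite graphs and obtained from it a quasi-isometry invariant, the \emph{weak cop number}. They proved that this invariant is infinite for one-ended, non-amenable, locally finite, vertex transitive graphs. The purpose of this article is to deduce their theorem from a single elementary lemma.

Graphs are simple and undirected, and paths do not repeat vertices. We write $V(\Gamma)$ for the vertex set of $\Gamma$, $\dist$ for the path distance, and $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. Deleting a set $X$ of vertices from $\Gamma$ leaves the graph $\Gamma-X$.

\subsection*{Description of the game}
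The game of~\cite{LMR23} is played with perfect information on a connected graph $\Gamma$. There are $n$ cops, with speed $\sigma\geq1$ and reach $\rho\geq0$, and one robber, with speed $\psi\geq1$. A ball $B_R(v)$ with $R\geq 1$ is specified. The cops are placed first, and then the robber picks a vertex $r_0$.

In stage $k\geq1$, each cop first travels a distance of at most $\sigma$. Let $X_k$ be the set of vertices that are now within distance $\rho$ of some cop. If $r_{k-1}\in X_k$, the robber is captured. Otherwise he moves from $r_{k-1}$ to a vertex $r_k$ along a path in $\Gamma-X_k$ of length at most $\psi$. The robber wins if he is never captured and $r_k\in B_R(v)$ for infinitely many $k$. In all other cases the cops win.

\subsection*{Definition of the weak cop number}
The number $\wcop(\Gamma)$ is the least $n$ for which there are $\sigma$ and $\rho$ such that $n$ cops have a winning strategy for all $\psi$, $v$ and $R$. It is $\infty$ if no $n$ qualifies. To show that $\wcop(\Gamma)=\infty$, we may therefore choose $\psi$ and $R$ after seeing $n$, $\sigma$ and $\rho$.

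\subsection*{Weak cop numbers of one-ended graphs}
The terms in the next statement are recalled in Section~\ref{sec:main}.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thmx:main}
A connected, one-ended, non-amenable graph of bounded degree has infinite weak cop number.
\end{thmx}

In a locally finite vertex transitive graph all vertices have the same finite degree. The theorem of Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche is thus a special case.

\begin{corx}[{\cite[Theorem H]{LMR23}}]\label{corx:LMR}
Every connected, locally finite, vertex transitive graph that is one-ended and non-amenable has infinite weak cop number.
\end{corx}

One more application of the same lemma gives the following known strengthening, which covers the square grid~\cite[Theorem C]{LMR23} and all Cayley graphs of finitely generated one-ended groups with respect to finite generating sets. It is not used in the proof of Theorem~\ref{thmx:main}.

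\begin{thmx}[Theorem~\ref{thm:transitive}]\label{thmx:transitive}
Every connected, locally finite, vertex transitive, one-ended graph has infinite weak cop number.
\end{thmx}

\subsection*{Earlier proofs}
The main task in proving Corollary~\ref{corx:LMR} is to find one speed $\psi$ that works wherever the cops stand. The proof in~\cite[Section 5]{LMR23} has eight lemmas. Five of them bound the distortion caused by deleting a small subgraph, by clustering its components and counting configurations up to automorphism. Esperet, Gahlawat and Giocanti~\cite{EGG26} later used asymptotic minors to show that the weak cop number of a finitely presented group is $1$ or $\infty$.

The closest work, and the simplest earlier argument that we know, is due to Lehner~\cite[Theorem 3.1 and Remark 3.2]{Leh25}. He proves that a connected graph of bounded degree has infinite weak cop number if it has a thick end, that is, an end containing arbitrarily many disjoint rays. He fixes many disjoint rays and recursively builds nested annuli, each of which links the rays of the end that cross it. One pigeonhole argument yields a ray free of cops, a second yields a free annulus, and the robber's route is spliced from three pieces. Corollary~\ref{corx:LMR} and Theorem~\ref{thmx:transitive} then follow with the help of a further theorem, that the end of a one-ended, locally finite, vertex transitive graph is thick; see~\cite{Tho92}.

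The proof below needs no rays, annuli, automorphisms or outside theorems. No route has to be constructed: Lemma~\ref{lem:detour} says that if the robber can get from one of his finitely many hiding places to another at all, then he can do so in one move. Lehner's theorem also follows in this way (Remark~\ref{rem:thick}).

Our contribution is this simplification, and its ingredients have precedents. The finite set of hiding places and the estimate by the Cheeger constant come from~\cite{LMR23}. Keeping the robber joined to infinity at distance more than $\rho+\sigma$ from the cops is Lehner's idea, and a monotone choice of components is a \emph{haven} in the sense of Seymour and Thomas~\cite{ST93}. Branching along a fixed path, as in Lemma~\ref{lem:detour}, is a standard device. Thomassen and Woess~\cite{TW93} use it to show that an edge lies in only finitely many minimal cuts of a given size, and it also appears in fault-tolerant distance oracles~\cite{CCFK17}.

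\section{One-ended non-amenable graphs have infinite weak cop number}\label{sec:main}

Let $\Gamma$ be connected and locally finite, so that a connected subgraph is unbounded exactly when it is infinite. We call $\Gamma$ \emph{one-ended} if $\Gamma-X$ has exactly one infinite component for each finite $X\subseteq V(\Gamma)$, and we then write $U(X)$ for the vertex set of that component. Since $X$ has finitely many neighbours, $\Gamma-X$ has finitely many components, and so $V(\Gamma)\setminus U(X)$ is finite. An infinite connected set that avoids $X$ lies in $U(X)$, and hence, for finite sets $X$ and $Y$,
\begin{equation}\label{eq:monotone}
X\subseteq Y\quad\Longrightarrow\quad U(Y)\subseteq U(X).
\end{equation}

For $F\subseteq V(\Gamma)$, let $\partial F$ be the set of edges with exactly one endpoint in $F$. We call $\Gamma$ \emph{non-amenable} if there is $h>0$ such that $h|F|\leq|\partial F|$ for every finite $F$. The largest such $h$ is the \emph{Cheeger constant}.

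\begin{theorem}\label{thm:main}
If $\Gamma$ is a connected, one-ended, non-amenable graph of bounded degree, then $\wcop(\Gamma)=\infty$.
\end{theorem}

\subsection{Short detours}

\begin{lemma}[Detours]\label{lem:detour}
Let $a,b$ be vertices of an arbitrary graph $\Gamma$, and let $m\geq0$. There is an integer $L=L(\Gamma,a,b,m)$ such that, for every set $X$ of at most $m$ vertices, if $\Gamma-X$ contains a path from $a$ to $b$, then it contains one of length at most $L$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all graphs at once. Fix a path $P$ from $a$ to $b$ in $\Gamma$; if there is none, the statement is vacuous. For $m=0$, take the length of $P$. For $m>0$, let $L$ be the largest of the length of $P$ and the finitely many numbers $L(\Gamma-\{x\},a,b,m-1)$, where $x$ is an interior vertex of $P$. If $X$ misses $P$, use $P$. Otherwise, as $a,b\notin X$, the set $X$ contains an interior vertex $x$ of $P$, and the induction hypothesis applies to the set $X\setminus\{x\}$ in the graph $\Gamma-\{x\}$.
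\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $d$ bound the degrees of $\Gamma$, and fix $n$, $\sigma$, $\rho$ and $v$. Any $n$ balls of radius $\rho+\sigma$ cover at most $m=n(d+1)^{\rho+\sigma}$ vertices.

\emph{Step 1: the hiding places.} Let $h$ be the Cheeger constant, and let $S$ be any finite set of more than $dm/h$ vertices. Then
\begin{equation}\label{eq:hiding}
S\cap U(X)\neq\emptyset\quad\text{whenever }|X|\leq m.
\end{equation}
Indeed, $F=V(\Gamma)\setminus U(X)$ is finite and each edge of $\partial F$ has an endpoint in $X$, so $|F|\leq|\partial F|/h\leq dm/h<|S|$.

\emph{Step 2: the strategy.} Choose $R\geq1$ with $S\subseteq B_R(v)$, and $\psi\geq1$ with $\psi\geq L(\Gamma,a,b,m)$ for all $a,b\in S$. Let $X_k$ and $Y_k$ be the sets of vertices within distance $\rho$ and $\rho+\sigma$, respectively, of some cop after the $k$-th move of the cops, with $k=0$ for their initial placement. These sets have at most $m$ elements. By~\eqref{eq:hiding} the robber can choose, for each $k\geq0$, a vertex
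\[ r_k\in S\cap U(Y_k). \]
For $k\geq1$ we have $X_k\subseteq Y_{k-1}\cap Y_k$, because the cops have speed $\sigma$. By~\eqref{eq:monotone}, both $r_{k-1}$ and $r_k$ lie in the connected set $U(X_k)$. So the robber is not captured in stage $k$, and by Lemma~\ref{lem:detour} there is a path of length at most $\psi$ from $r_{k-1}$ to $r_k$ in $\Gamma-X_k$. All his moves are therefore legal and end in $S\subseteq B_R(v)$, and he wins.
\end{proof}

\section{Removing the non-amenability hypothesis}\label{sec:transitive}

A graph is \emph{vertex transitive} if its automorphism group has a single orbit of vertices.

\begin{theorem}\label{thm:transitive}
If $\Gamma$ is a connected, locally finite, vertex transitive, one-ended graph, then $\wcop(\Gamma)=\infty$.
\end{theorem}

Step 2 above uses only the degree bound, \eqref{eq:monotone} and~\eqref{eq:hiding}, so it suffices to find $S$ by other means. The next lemma is a form of the thickness theorem mentioned in the introduction. We derive it from Lemma~\ref{lem:detour}, in the spirit of the argument on minimal cuts in~\cite{TW93}.

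\begin{lemma}[Hiding places]\label{lem:hiding}
Let $\Gamma$ be as in Theorem~\ref{thm:transitive}. For every $m$ there is a finite set $S$ satisfying~\eqref{eq:hiding}.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $\Gamma$. Up to automorphism there are finitely many pairs $a,b$ with $\dist(a,b)\leq2$, so a single integer $L$ serves as $L(\Gamma,a,b,dm)$ for all of them. The finite number $M=|V(\Gamma)\setminus U(B_L(a))|$ does not depend on the vertex $a$. Let $S$ be a ball with more than $M$ vertices, and suppose that $S$ misses $U(X)$ for some $X$ with $|X|\leq m$.

Let $Z_0$ consist of the vertices of $U(X)$ that have a neighbour in $X$, so that $|Z_0|\leq dm$. A path can enter $U(X)$ only at a vertex of $Z_0$, and hence $S$ lies in a finite component of $\Gamma-Z_0$. Choose a minimal $Z\subseteq Z_0$ such that $S$ lies in a finite component $F$ of $\Gamma-Z$. Since $\Gamma$ is infinite and connected, $Z\neq\emptyset$. By minimality, for each $z\in Z$ the component of $\Gamma-(Z\setminus\{z\})$ containing $F$ is infinite, and so it contains $U(Z)$. Thus, for each $z\in Z$:
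\begin{itemize}
\item[$(*)$] any $a\in F$ and $b\in U(Z)$ are joined by a path avoiding $Z\setminus\{z\}$, and every such path passes through $z$.
\end{itemize}
Take one such path, for one $z$. The vertices just before and just after $z$ form a pair $a\in F$, $b\in U(Z)$ with $\dist(a,b)\leq2$. Fix this pair. For every $z\in Z$, the path in $(*)$ can now be chosen of length at most $L$, and so $Z\subseteq B_L(a)$. By~\eqref{eq:monotone}, the set $U(B_L(a))$ lies in $U(Z)$, which is disjoint from $F$. Hence $|S|\leq|F|\leq M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
The graph has bounded degree. Repeat the proof of Theorem~\ref{thm:main} with Lemma~\ref{lem:hiding} in place of Step 1.
\end{proof}

\begin{remark}[Lehner's theorem]\label{rem:thick}
Let $\Gamma$ be a connected graph of bounded degree with a thick end $\omega$, and possibly other ends. Redefine $U(X)$ as the vertex set of the component of $\Gamma-X$ that contains a tail of every ray of $\omega$. Then~\eqref{eq:monotone} still holds. The initial vertices of $m+1$ disjoint rays of $\omega$ form a set $S$ satisfying~\eqref{eq:hiding}, because any $m$ vertices miss one of these rays. Step 2 now gives $\wcop(\Gamma)=\infty$.
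\end{remark}

\end{document}
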